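# Fixed points via tilting without finiteness hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burklund and Subramanian recover the cochains on the fixed points of a finite $C_p$-complex by tilting a Tate construction. We extend their formula to every perfect $E_\infty$-algebra with an action of any compact Lie group, with no finiteness hypothesis. For a general group the formula computes the homotopy singular locus. The Tate construction has to be completed. For $C_p$ we compute this completion and show that it cannot be omitted. For bounded algebras we also recover the fixed points of every finite $p$-group in one step.

## 1. Introduction

Fix a prime $p$ and put $\mathbb F=\mathbb F_p$. An *algebra* is an $E_\infty$-$\mathbb F$-algebra, and $H^n=\pi_{-n}$. Following [BS], an algebra is *perfect* if the Dyer–Lashof operation $Q^0$ is bijective on $H^*$. The *tilt* $(-)^\flat$ is right adjoint to the inclusion of perfect algebras.

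### Known results

The main theorem of Burklund and Subramanian [BS, Thm. 2.7] is the equivalence
$$C^*(X^{C_p};k)\simeq \mathbb F\otimes_{\mathbb F^{BC_p}}\big(C^*(X;k)^{tC_p}\big)^\flat. \tag{1}$$
Here $k$ is a perfect field of characteristic $p$, and $X$ is a finite, or more generally $\mathbb F_p$-small, $C_p$-complex. An earlier account for finite $G$-spaces is in Subramanian's thesis [Su1]. These are the strongest tilting formulas I know of.

The cohomological predecessors are due to Dwyer–Wilkerson [DW1, DW2] and Lannes–Zarati [LZ]. They recover fixed point cohomology from localized equivariant cohomology under finite generation hypotheses, and [DW2] uses an adic completion in the Noetherian case. Henn [He1, He2] describes the cohomology of the singular set through elementary abelian subgroups. Lannes [La] and Morel [Mo] compute the cohomology of homotopy fixed points from unlocalized equivariant cohomology.

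### New results

A *$G$-algebra* is a perfect algebra with a homotopy coherent $G$-action. It is *bounded* if $H^n=0$ for $n\gg0$. The groups $H^n$ may have any dimension. We use three constructions.

**Fixed points.** For a finite $p$-subgroup $P\le G$, let $\Phi^PA=\operatorname{colim}_{BP}A$, the colimit in algebras. If $G$ is a finite $p$-group, put
$$A^s=\lim_{1\ne P\le G}\Phi^PA,$$
the limit over the poset of nontrivial subgroups.

**Singular locus.** For an elementary abelian $p$-group $V$ and a perfect algebra $B$, let $T_VB=\operatorname{colim}_{BV}B$, formed with the trivial action. If $B$ is an $\mathbb F^{BG}$-algebra, then $T_VB=\prod_\rho T_\rho B$ splits over the conjugacy classes of homomorphisms $\rho:V\to G$ (see §4). Put
$$\operatorname{Sing}_G(A)=\lim_{V\neq0}\ \prod_{\rho\text{ injective}}T_\rho(A^{hG}),$$
the limit over nonzero $V$ and injective homomorphisms.

**Completion.** Call an algebra $C$ *eventually perfect* if $Q^0$ is bijective on $H^nC$ for $n\gg0$. For any algebra $B$, put
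$$\widehat B=\lim_{B\to C}C,$$
the limit over all eventually perfect algebras under $B$. Such limits are formed in a larger universe, and those we compute turn out to be small.

**Theorem A.** *Let $G$ be a compact Lie group and $A$ any $G$-algebra.*

1. *There is a natural equivalence $(\widehat{A^{tG}})^\flat\simeq\operatorname{Sing}_G(A)$.*
2. *If $G$ is a finite $p$-group, then $\mathbb F\otimes_{\mathbb F^{BG}}(\widehat{A^{tG}})^\flat\simeq A^s$. In particular,*
$$\Phi^{C_p}A\simeq\mathbb F\otimes_{\mathbb F^{BC_p}}\big(\widehat{A^{tC_p}}\big)^\flat .$$
3. *If $A$ is bounded, then $\widehat{A^{tG}}=A^{tG}$, so both formulas hold without completion.*

The cochain functor on $p$-profinite spaces takes limits to colimits [Lu2, §2]. So for an arbitrary $G$-space $X$, the algebra $\Phi^PC^*(X;\mathbb F)$ is the cochain algebra of the homotopy fixed points of the $p$-profinite completion of $X$. For finite-dimensional complexes we get actual fixed points (§9). In particular, Theorem A contains (1).

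The next result includes a localization theorem with no finiteness hypothesis. Write $\hat H=H^*(\mathbb F^{tC_p})$.

**Theorem B.**

1. *The functor $R\mapsto R^{tC_p}$, for the trivial action, is an equivalence from bounded perfect algebras to eventually perfect $\mathbb F^{tC_p}$-algebras.*
2. *Let $A$ be any $C_p$-algebra, $L=H^*(A^{tC_p})$ and $N=H^*(\Phi^{C_p}A)$. For $d\ge0$, let $I_d\subset L$ be the smallest ideal that is closed under Dyer–Lashof operations and contains $\beta^\epsilon Q^ix$ for all $i>0$ and $x\in L^{\ge d}$. (Omit $\beta^\epsilon$ if $p=2$.) Then*
$$L/I_d\cong\hat H\otimes (N/N^{>d}),\qquad H^*\big(\widehat{A^{tC_p}}\big)\cong\lim_d L/I_d .$$
3. *The completion cannot be omitted from Theorem A. The uncompleted formula fails for $C^*(X;\mathbb F)$ with trivial $C_p$-action whenever $X$ has finite type and $H^{>0}(X;\mathbb F)$ contains a non-nilpotent class.*

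For larger $p$-groups, the fixed points themselves appear after lifting to the sphere. Let $\mathbb W$ denote spherical Witt vectors. Let $(-)^{\tau G}$ be the proper Tate construction, that is, the geometric fixed points of the associated Borel spectrum.

**Theorem C.** *For every finite $p$-group $G$ and bounded $G$-algebra $A$, the natural maps*
$$\mathbb W(A)^{\tau G}\longrightarrow \mathbb W(\Phi^GA)^{\tau G}\longleftarrow\mathbb W(\Phi^GA)$$
*are $p$-adic equivalences. Hence $\Phi^GA\simeq\mathbb F\otimes_{\mathbb S}\mathbb W(A)^{\tau G}$.*

For cochains on a finite $G$-complex, this is a form of Carlsson's theorem [Ca], which our proof uses. Recent extensions of that theorem treat trivial actions on large spectra [Su2] and norms [Ni]. In Theorem C the action is arbitrary.

## 2. Results used

A module is *coconnective* if $H^n=0$ for $n<0$. We use the following from [BS].

**(P1)** Perfect algebras are coconnective and closed under limits and colimits. The spectrum underlying $B^\flat$ is the inverse limit of $B$ along a natural map inducing $Q^0$ [BS, 1.7, 1.8, 1.11].

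**(P2)** On a Dyer–Lashof module where $\varphi=Q^0$ is bijective, $\varphi$ commutes with all operations, and $\beta^\epsilon Q^i=0$ for $i>0$. Let $\operatorname{Free}(W)$ be the free perfect algebra on a graded vector space $W$ in degrees $\ge0$. Its cohomology is the graded symmetric algebra on the free such module, modulo the relations equating $p$-th powers with top operations [BS, 1.7, 1.10].

**(P3)** A map $F\to S$ with fibre $I$ is an *hf cover* if $I\otimes_F-$ sends modules in cohomological degrees $\ge d$ to modules in degrees $\ge d+1$. Base change along an hf cover preserves coconnective modules and is conservative on them. An augmentation $F\to\mathbb F$ of a coconnective algebra with $H^0F=\mathbb F$ is an hf cover. Every perfect algebra has an hf cover by a discrete perfect algebra [BS, 1.15 and the proof of 1.19].

**(P4)** There is a functor $\mathbb W$ from bounded perfect algebras to $p$-complete bounded below $E_\infty$-rings, with $\mathbb F\otimes_{\mathbb S}\mathbb W\simeq\mathrm{id}$ [BS, 1.34].

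The Adem relations are homogeneous, and setting $Q^0=1$ in them gives the Steenrod algebra [Ma]. So the normalized operations $\varphi^{-1}\beta^\epsilon Q^{-i}$ identify the modules in (P2) with unstable modules over the Steenrod algebra equipped with an automorphism $\varphi$. This identification respects tensor products. We use it throughout.

Write $H_V=H^*BV$. Let $e_V$ be the product of the Bocksteins of the nonzero classes in $H^1BV$.

**(T1)** The left adjoint $T_V$ of $H_V\otimes-$ on unstable modules is exact and symmetric monoidal. Viewed as a functor to unstable $H_V$-modules, $H_V\otimes-$ has an exact left adjoint $\operatorname{Fix}_V$, and $\operatorname{Fix}_V(H_V\otimes N)=T_VN$ [La].

**(T2)** For $V\ne0$, the natural split injection $N\to T_VN$ is an isomorphism if and only if $N$ is locally finite [Sch, Ch. 6].

**(T3)** For a compact Lie group $G$, we have $T_VH^*BG\cong\prod_\rho H^*BC_G(\rho)$, the product over conjugacy classes of homomorphisms $\rho:V\to G$ (Lannes; see [DH]).

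**(T4)** If an unstable $H_V$-module $M$ is finitely generated over $H_V$, the unit $M\to H_V\otimes\operatorname{Fix}_VM$ becomes an isomorphism after inverting $e_V$ [DW2, LZ].

For a module $E$ with $G$-action there is a fibre sequence
$$(S^{\mathrm{ad}}\otimes E)_{hG}\to E^{hG}\to E^{tG},$$
and coinduction to a larger compact Lie group does not change $E^{hG}\to E^{tG}$ [GM]. If $A$ is bounded, then $A^{hG}\to A^{tG}$ is therefore an isomorphism on $H^n$ for $n\gg0$. So $A^{tG}$ is eventually perfect, which proves Theorem A(3).

Every compact Lie group embeds in some $U(n)$. Coinduction to $U(n)$ changes neither side of Theorem A(1), since $V\to G$ is injective exactly when $V\to U(n)$ is. It therefore suffices to treat the following groups.

**Convention.** *From now on $K$ is a finite $p$-group or $U(n)$, and $\Lambda=\mathbb F^{BK}$.*

**(LC)** The algebra $\mathbb F^{tK}$ is the localization of $\Lambda$ away from the ideal $H^{>0}BK$ [Gr, BG]. In particular it is an idempotent $\Lambda$-algebra, and $N\otimes_\Lambda\mathbb F^{tK}=0$ if $H^nN=0$ for $n\gg0$.

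## 3. The Tate construction and tilting are adjoint

**Lemma 1.** *The functor $A\mapsto A^{hK}$ is an equivalence from $K$-algebras to perfect $\Lambda$-algebras, with inverse $\mathbb F\otimes_\Lambda-$. Moreover $A^{tK}\simeq A^{hK}\otimes_\Lambda\mathbb F^{tK}$.*

*Proof.* For a coconnective module $E$ with $K$-action, consider
$$\mathbb F\otimes_\Lambda E^{hK}\to E,\qquad E^{hK}\otimes_\Lambda\mathbb F^{tK}\to E^{tK}.$$
Both maps are equivalences for $E=\mathbb F$. All the functors are exact. They commute with filtered colimits of coconnective modules, because $BK$ has finite skeleta.

Every $E$ is the colimit of its bounded truncations. Every discrete module with $K$-action has a finite filtration with trivial quotients. So both maps are always equivalences.

By (P3), $\mathbb F\otimes_\Lambda-$ preserves coconnective modules and is conservative on them. The adjunction is therefore an equivalence on coconnective modules, and hence on coconnective algebras. Both functors preserve perfectness by (P1). ∎

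It follows that $A\mapsto A^{tK}$, from $K$-algebras to $\mathbb F^{tK}$-algebras, has the right adjoint
$$\Psi(C)=\mathbb F\otimes_\Lambda C^\flat .$$

**Lemma 2.** *If $C$ is an eventually perfect $\mathbb F^{tK}$-algebra, then $R=\Psi(C)$ is bounded and the counit $R^{tK}\to C$ is an equivalence.*

*Proof.* Let $N$ be the fibre of $R^{hK}=C^\flat\to C$. By (P1) and the Milnor sequence, $H^nN=0$ for $n\gg0$. Tensoring with $\mathbb F^{tK}$ and using (LC) gives $R^{tK}\simeq C$.

Thus $N$ is a shift of the module $R_{hK}$. Now $R\simeq(R\otimes C_*K)_{hK}$, and $C_*K$ is a finite extension of shifts of the trivial module $\mathbb F$. So $R$ is a finite extension of shifts of $N$, and is bounded. ∎

Call a map $f$ of $K$-algebras a *Tate equivalence* if $f^{tK}$ is an equivalence. Put $\lambda A=\Psi(A^{tK})$. Call $A$ *local* if $A\to\lambda A$ is an equivalence, that is, if $A^{hK}\simeq(A^{tK})^\flat$.

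Local algebras are closed under retracts, finite limits and coinduction. A Tate equivalence between local algebras is an equivalence. Lemma 2 and the triangle identities give:

$$\text{if }A\text{ is bounded, then }\lambda A\text{ is bounded and local, and }A\to\lambda A\text{ is a Tate equivalence.}\tag{2}$$

## 4. Smith theory for perfect algebras

For a $V$-algebra $A$, the map $A\to\Phi^VA$ is equivariant for the trivial action on the target. It induces a map $H^*(A^{hV})\to H_V\otimes H^*\Phi^VA$. The next proposition extends a theorem of Lannes and Morel from spaces to perfect algebras, by their method of resolutions.

**Proposition 3.** *For every $V$-algebra $A$, the adjoint map $\operatorname{Fix}_VH^*(A^{hV})\to H^*\Phi^VA$ is an isomorphism.*

*Proof.* First let $A=\operatorname{Free}(W)$ with trivial action. By adjunction and coconnectivity, $\Phi^VA=\operatorname{Free}(W')$, where $W'$ is the part of $W\otimes H_*BV$ in cohomological degrees $\ge0$.

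Let $F$ and $F'$ be the free unstable modules on $W$ and $W'$, each tensored with $\mathbb F[\varphi^{\pm1}]$. The same adjunction gives $T_VF=F'$. The ring map
$$H^*\operatorname{Free}(W)\to H_V\otimes H^*\operatorname{Free}(W')$$
restricts to the unit $F\to H_V\otimes F'$. So it preserves the filtrations by word length in $F$ and $F'$.

Choose a homogeneous basis of $F$. The relations in (P2) equate $p$-th powers of basis elements with linear terms. Hence the monomials with exponents less than $p$ form a basis, with exponent at most one on odd classes if $p$ is odd. The $n$-th filtration quotient is therefore
$$\bar S^nF=F^{\otimes n}\Big/\ker\Big(\sum_{\sigma\in\Sigma_n}\sigma\Big).$$
By (T1), $T_V\bar S^nF\to\bar S^nF'$ is an isomorphism. Since $T_V$ is exact and preserves colimits, this proves the free case.

For general $A$, put $B=A^{hV}$. By [Lu1, Prop. 7.2.1.4], there is an augmented simplicial perfect $\Lambda$-algebra $B_\bullet\to B$ whose terms have the form $\Lambda\otimes\operatorname{Free}(W)$ and whose matching maps are surjective on $H^*$.

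Each matching object is an iterated pullback of earlier matching maps, and $H^*$ preserves pullbacks along such surjections. So $H^*B_\bullet\to H^*B$ is a trivial Kan fibration. The realization spectral sequence gives $|B_\bullet|\simeq B$.

By Lemma 1, $A=|A_\bullet|$, where each $A_j$ is equivalent to a free algebra with trivial action. Hence $\Phi^VA=|\Phi^VA_\bullet|$. By the free case and exactness, $H^*\Phi^VA_\bullet=\operatorname{Fix}_VH^*B_\bullet$ is a resolution of $\operatorname{Fix}_VH^*B$. The realization spectral sequence collapses again and gives the result. ∎

In particular $H^*T_VB\cong T_VH^*B$ as rings, for every perfect $B$. The idempotents in (T3) then define the factors $T_\rho B$ used in the introduction. They also define exact functors $T_\rho$ on unstable $H^*BG$-modules.

Write $T=T_{C_p}$, and let $T_0$ be the factor belonging to the zero homomorphism $C_p\to V$. Call an unstable $H_V$-module $M$ *tame* if $M\to T_0M$ is an isomorphism.

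**Lemma 4.** *Tame modules are closed under subquotients. A module $M$ is tame if and only if $\mathbb F\otimes_{H_V}M$ is locally finite. The conclusion of (T4) holds for all tame modules.*

*Proof.* We have $T_0H_V=H_V$, and $M\to T_0M$ is naturally split injective. Its cokernel $\bar T_0M$ is therefore exact in $M$, which gives the first claim.

By (T1), $\mathbb F\otimes_{H_V}\bar T_0M$ is the cokernel of $\mathbb F\otimes_{H_V}M\to T(\mathbb F\otimes_{H_V}M)$. The second claim follows from (T2) and the graded Nakayama lemma.

Let $M$ be tame, and let $M'$ be the unstable $H_V$-submodule generated by finitely many elements. Then $\mathbb F\otimes_{H_V}M'$ is locally finite and finitely generated over the Steenrod algebra, hence finite. So $M'$ is finitely generated over $H_V$. Apply (T4) and take the filtered colimit over $M'$. ∎

**Proposition 5.** *If $A$ is a bounded $V$-algebra, then $H^*(A^{hV})$ is tame. Hence $A^{hV}\to(\Phi^VA)^{hV}$ becomes an equivalence after inverting $e_V$.*

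*Proof.* Put $B=A^{hV}$. We have $\Lambda\simeq T_0\Lambda$, and $T$ preserves pushouts of algebras. So
$$\mathbb F\otimes_\Lambda T_0B\simeq\mathbb F\otimes_{T\Lambda}TB\simeq TA .$$
The base change of $B\to T_0B$ is thus $A\to TA$, which is an equivalence by (T2). By conservativity, $B\simeq T_0B$. Now apply Lemma 4 and Proposition 3. ∎

For $V=C_p$, write $H=H_V$ and let $t\in H^2$ be a generator. Then $\hat H=H[t^{-1}]$, and $A^{tC_p}=A^{hC_p}[t^{-1}]$ by Lemma 1. We will use the following observation twice:

$$\text{if }M\text{ is tame and }M^d\to M[t^{-1}]^d\text{ is onto, then }(\operatorname{Fix}M)^{>d}=0.\tag{3}$$

Indeed, $(H\otimes\operatorname{Fix}M)^d\to(\hat H\otimes\operatorname{Fix}M)^d$ is then onto, and $\hat H$ is nonzero in every negative degree.

**Corollary 6.** *Let $P$ be a finite $p$-group.*

1. *If $|P|=p$ and $A$ is bounded, then $A\to\Phi^PA$ is a Tate equivalence.*
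2. *$\Phi^P$ preserves bounded algebras and their finite limits.*
3. *If $A$ is bounded with trivial action, then $A\simeq\Phi^PA$.*

*Proof.* Let $|P|=p$. Part 1 is Proposition 5. Boundedness follows from (3), taking $d$ large. Finite limits are preserved because $A^{tP}\simeq\Phi^PA\otimes\mathbb F^{tP}$ naturally, and $-\otimes\mathbb F^{tP}$ is exact and conservative. Part 3 follows from Proposition 3 and (T2).

For general $P$, choose a central subgroup $Z$ of order $p$ and induct using $\Phi^P=\Phi^{P/Z}\Phi^Z$. ∎

**Proposition 7.** *Let $K$ be a finite $p$-group and $f$ a map of bounded $K$-algebras. The following are equivalent.*

- *(a) $f^{tK}$ is an equivalence.*
- *(b) $f^{tZ}$ is an equivalence for every subgroup $Z$ of order $p$.*
- *(c) $\Phi^Pf$ is an equivalence for every subgroup $P\ne1$.*

*Proof.* Let $E$ be the fibre of $f$.

(a)⇒(b). The module $E^{tZ}=(E\otimes\mathbb F[K/Z])^{tK}$ is a finite extension of copies of $E^{tK}$.

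(b)⇒(c). By Corollary 6(1), $\Phi^Zf\otimes\mathbb F^{tZ}$ is an equivalence, so $\Phi^Zf$ is one too. Take $Z$ central in $P$.

(c)⇒(a). By induction, $E^{tK'}=0$ for all proper subgroups $K'$. Let $\chi:K\to\mathbb Z/p$ be nonzero. The class $\beta\chi$ is the Euler class of a complex line whose unit circle is built from cells of type $K/\ker\chi$. Hence $\beta\chi$ acts invertibly on $E^{tK}$.

If $K$ is not elementary abelian, some product of such classes vanishes, by Serre's theorem [Se]. So $E^{tK}=0$. If $K\neq1$ is elementary abelian, then $E_{hK}[e_K^{-1}]=0$ for degree reasons. So $E^{tK}=E^{hK}[e_K^{-1}]$, which vanishes by Proposition 5. ∎

## 5. Theorem A for bounded algebras

### Finite $p$-groups

Let $K$ be a finite $p$-group and $\mathcal S$ its poset of nontrivial subgroups. The algebra $\Phi^PA$ is the colimit of $A$ over $(K/P)_{hK}$, so it is functorial in the orbit $K/P$. This makes $A\to A^s$ a map of $K$-algebras.

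Computing the limit by strict chains in $\mathcal S$ exhibits $A^s$ as a finite limit of the $K$-algebras
$$\operatorname{Coind}_{N_\sigma}^K\Phi^{P_j}A,\qquad\sigma=(P_0<\dots<P_j),\tag{4}$$
where $N_\sigma$ is the stabilizer of $\sigma$. The subgroup $P_0\ne1$ is normal in $N_\sigma$, and the action on $\Phi^{P_j}A$ is inflated from $N_\sigma/P_0$.

**Proposition 8.** *If $A$ is bounded, then $A^s$ is bounded and local, and $A\to A^s$ is a Tate equivalence. Hence there are natural equivalences $\lambda A\to\lambda(A^s)\leftarrow A^s$.*

*Proof.* Boundedness follows from Corollary 6.

For locality, it suffices by (4) to treat a bounded $N$-algebra $R$ inflated from $N/P$, where $P\ne1$. The composite $R\to\lambda R\to\Phi^P\lambda R$ equals
$$R\to\Phi^PR\to\Phi^P\lambda R .$$
The first map here is an equivalence by Corollary 6(3). The second is an equivalence by (2) and Proposition 7. So $R$ is an equivariant retract of the local algebra $\lambda R$, and is local.

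By Proposition 7, it remains to show that $A\to A^s$ is a Tate equivalence for each subgroup $Z$ of order $p$. We use the contraction $P\le PZ\ge Z$ of Brown and Quillen. Let $\mathcal S^Z$ consist of the subgroups normalized by $Z$, and consider the $Z$-equivariant maps
$$A\to A^s\xrightarrow{\ a\ }\lim_{P\in\mathcal S^Z}\Phi^PA\xrightarrow{\ b\ }\lim_{P\in\mathcal S^Z}\Phi^{PZ}A\simeq\Phi^ZA .$$
The last equivalence holds because $P\mapsto PZ$ is left adjoint to the inclusion of the subgroups containing $Z$, and $Z$ is the least of these.

The map $a$ discards chains that $Z$ permutes freely. Its fibre is a finite extension of modules coinduced from the trivial group, so $a$ is a Tate equivalence.

Each component $\Phi^PA\to\Phi^{PZ}A$ of $b$ is either the identity or the map $\Phi^PA\to\Phi^Z\Phi^PA$. So $b$ is a Tate equivalence by Corollary 6(1). The whole composite is one for the same reason. Hence so is $A\to A^s$. ∎

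### Compact Lie groups

Let $K$ again be as in the Convention, and let $\rho:V\hookrightarrow K$ be a subgroup inclusion. The restriction $\Lambda\to\mathbb F^{BV}$ is adjoint to an augmentation of $T_V\Lambda$, which factors through $T_\rho\Lambda$. For every $K$-algebra $A$,
$$\mathbb F\otimes_{T_\rho\Lambda}T_\rho(A^{hK})\simeq\Phi^VA,\tag{5}$$
naturally in $A$ and in the subgroup $V$. Indeed, by Lemma 1, maps from either side to a perfect algebra $S$ form the space
$$\operatorname{Map}_\Lambda(A^{hK},S^{BV})\simeq\operatorname{Map}^K(A,S^{K/V}).$$

**Proposition 9.** *For bounded $U(n)$-algebras $A$, there is a natural equivalence $(A^{tU(n)})^\flat\simeq\operatorname{Sing}_{U(n)}(A)$.*

*Proof.* **The comparison map.** Let $A\to A'$ be a Tate equivalence of bounded $K$-algebras, with fibre $E$. Then $E^{hK}$ is a shift of $E_{hK}$, so it is bounded. The kernel and cokernel of $H^*A^{hK}\to H^*A'^{hK}$ are therefore bounded unstable modules.

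For such a module $M$, the retraction $T_VM\to M$ is an isomorphism by (T2), and it factors through the component of the trivial homomorphism. So $T_\rho M=0$ for nontrivial $\rho$. Hence $\operatorname{Sing}_K(A)\simeq\operatorname{Sing}_K(A')$. By (2) we obtain a natural map
$$\theta_A:(A^{tK})^\flat=(\lambda A)^{hK}\to\operatorname{Sing}_K(\lambda A)\simeq\operatorname{Sing}_K(A).$$
It is unchanged by coinduction.

**Elementary abelian $K$.** The category of pairs $(V,\rho)$ with $V\ne0$ and $\rho$ injective is equivalent to $\mathcal S$. So $\operatorname{Sing}_K(A)$ is the limit of the $T_\rho(A^{hK})$ over $\mathcal S$. Also $T_\rho\Lambda\simeq\Lambda$ by (T3).

By (5), the base change of $A^{hK}\to\operatorname{Sing}_K(A)$ along $\Lambda\to\mathbb F$ is therefore $A\to A^s$. For bounded local $A$ this is an equivalence, by Proposition 8. Applying this to $\lambda A$ and using conservativity shows that $\theta_A$ is an equivalence.

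**Descent to $K=U(n)$.** We use Quillen's descent argument [Qu]. Let $D=\mu_p^n\subset K$ and put
$$A^j=A\otimes(\mathbb F^{K/D})^{\otimes(j+1)} .$$
Each $A^j$ is coinduced from a bounded $D$-algebra, so $\theta_{A^j}$ is an equivalence.

By Lemma 1, $(A^j)^{hK}$ and $(A^j)^{tK}$ are obtained from $A^{hK}$ and $A^{tK}$ by tensoring $j+1$ times with $\mathbb F^{BD}$ over $\Lambda$. Since $H^*BD$ is finite free over $H^*BK$, faithfully flat descent shows that both augmented complexes
$$H^*A^{hK}\to H^*(A^\bullet)^{hK},\qquad H^*A^{tK}\to H^*(A^\bullet)^{tK}$$
are exact. The first stays exact after applying $T_\rho$.

The Bousfield–Kan spectral sequences thus collapse, giving
$$A^{tK}\simeq\operatorname{Tot}(A^\bullet)^{tK},\qquad T_\rho(A^{hK})\simeq\operatorname{Tot}T_\rho\big((A^\bullet)^{hK}\big).$$
Tilting preserves limits, so $\theta_A=\operatorname{Tot}\theta_{A^\bullet}$ is an equivalence. ∎

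## 6. Removing boundedness

**Lemma 10.** *Every perfect algebra $F$ is the limit of the bounded perfect algebras under it.*

*Proof.* We claim that for each $d\geq0$, every map $F\to R$ of perfect algebras with $R$ bounded factors through a bounded perfect $R'$ such that $\operatorname{fib}(F\to R')$ lies in cohomological degrees $\ge d$. For $d=0$ take $R'=R$.

Assume the claim for $d$ and all $F$. We may then suppose that $\operatorname{fib}(F\to R)$ lies in degrees $\ge d$. Choose an hf cover $F\to S$ with $S$ discrete and perfect, and put $F'=R\otimes_FS$. The fibre of $F\to R\times_{F'}S$ is
$$\operatorname{fib}(F\to R)\otimes_F\operatorname{fib}(F\to S),$$
which lies in degrees $\ge d+1$.

Apply the claim for $d$ to $F'\to0$. This gives $F'\to R''$ with $R''$ bounded and with fibre $J$ in degrees $\ge d$. Put $R'=R\times_{R''}S$. It is bounded, and $R\times_{F'}S\to R'$ has fibre $\Sigma^{-1}J$, in degrees $\ge d+1$. This proves the claim for $d+1$.

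The category of bounded perfect algebras under $F$ has finite limits, so it is cofiltered. By the claim, the objects whose fibre lies in degrees $\ge d$ form an initial subcategory. So $\lim_R\operatorname{fib}(F\to R)$ lies in degrees $\ge d$ for every $d$, and vanishes. ∎

We use the following principle twice. Suppose an adjunction with left adjoint $\alpha$ restricts to full subcategories $\mathcal C$ and $\mathcal D$. For any object $A$, not necessarily in $\mathcal C$, the induced functor $\mathcal C_{A/}\to\mathcal D_{\alpha A/}$ is a left adjoint. Restriction along it therefore does not change limits.

Below, $\lim_{A\to R}$ runs over the bounded $K$-algebras under $A$.

**Lemma 11.** *For every $K$-algebra $A$ and finite $p$-subgroup $P\le K$, we have $\Phi^PA\simeq\lim_{A\to R}\Phi^PR$.*

*Proof.* The functor $\Phi^P$, from $K$-algebras to perfect algebras, has right adjoint $S\mapsto S^{K/P}$. Both preserve boundedness, by Corollary 6 and because $K/P$ is a finite complex. Apply the principle and Lemma 10. ∎

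**Proof of Theorem A.** By Lemma 2, the adjunction between $(-)^{tK}$ and $\Psi$ restricts to bounded $K$-algebras and eventually perfect $\mathbb F^{tK}$-algebras. The principle gives
$$\widehat{A^{tK}}\simeq\lim_{A\to R}R^{tK}.\tag{6}$$

Let $K$ be a finite $p$-group. Since $\Psi$ preserves limits, Proposition 8 and Lemma 11 give
$$\Psi\big(\widehat{A^{tK}}\big)\simeq\lim_{A\to R}R^s\simeq\lim_{P\in\mathcal S}\ \lim_{A\to R}\Phi^PR\simeq A^s .$$
This is part 2.

For part 1 we may take $K=U(n)$. By (6) and Proposition 9, $(\widehat{A^{tK}})^\flat\simeq\lim_{A\to R}\operatorname{Sing}_K(R)$. So it suffices to show that
$$T_\rho(A^{hK})\to\lim_{A\to R}T_\rho(R^{hK})\tag{7}$$
is an equivalence for each injective $\rho$.

The centralizer of $\rho$ is a product of unitary groups. By (T3), $H^*T_\rho\Lambda$ is thus polynomial on finitely many generators, so $\mathbb F$ is a dualizable $T_\rho\Lambda$-module. Hence $\mathbb F\otimes_{T_\rho\Lambda}-$ preserves limits. By (5), it turns (7) into the equivalence of Lemma 11. It is conservative on coconnective modules by (P3), so (7) is an equivalence.

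Part 3 was proved in §2. ∎

## 7. Proof of Theorem B

Write $\Phi=\Phi^{C_p}$.

**Part 1.** By Lemma 2, the Tate construction identifies bounded local $C_p$-algebras with eventually perfect $\mathbb F^{tC_p}$-algebras. By Proposition 8, a bounded $A$ is local exactly when $A\simeq\Phi A$. By Corollary 6(3), the trivial action functor is fully faithful on bounded perfect algebras, and its image consists of exactly these $A$.

**Part 2.** Put $M=H^*(A^{hC_p})$, so that $L=M[t^{-1}]$ and $N=\operatorname{Fix}M$. Put $N_d=N/N^{>d}$. The map $A\to\Phi A$ induces a ring map
$$r_d:L\to\hat H\otimes N_d$$
that commutes with Dyer–Lashof operations.

*The map $r_d$ is onto.* Let $C$ be the cokernel of $M\to H\otimes N_d$. By (T1) and (T2), $\operatorname{Fix}$ turns this map into the projection $N\to N_d$. So $\operatorname{Fix}C=0$. By Lemma 4, $C$ is tame, and hence $C[t^{-1}]=0$.

*We have $I_d\subset\ker r_d$.* In degrees $\ge d$, the target of $r_d$ agrees with $H\otimes N_d$. There the operations $\beta^\epsilon Q^i$ with $i>0$ vanish by (P2).

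*We have $\ker r_d\subset I_d$.* The automorphism $\varphi=Q^0$ of $M$ fixes $t$, so it extends to a ring automorphism $\tilde\varphi$ of $L$. The total operation on $t$ is an invertible Laurent series over $L$. So the Cartan formula determines the operations on $L$ from those on $M$. It follows that $\tilde\varphi$ commutes with all operations, and $\tilde\varphi(I_d)=I_d$.

Let $\bar M=(L/I_d)^{\ge d}$. The operations with $i>0$ vanish on $\bar M$, so $\bar M$ is closed under all operations. The Cartan formula gives $Q^0(tx)=tQ^0x$ on $\bar M$. For large $j$ the class $t^jx$ comes from $M$, and therefore $Q^0=\tilde\varphi$ on $\bar M$.

So $Q^0$ is bijective on $\bar M$, and $\bar M$ is an unstable $H$-module. It is tame by Lemma 4, since $\bar M/t\bar M$ is bounded. Hence
$$L/I_d=\bar M[t^{-1}]\cong\hat H\otimes\operatorname{Fix}\bar M,$$
and $(\operatorname{Fix}\bar M)^{>d}=0$ by (3).

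The quotient $M/M^{\ge d}$ is $t$-torsion, so it has no nonzero map to a module $H\otimes N'$. Thus $\operatorname{Fix}$ kills it, and $\operatorname{Fix}(M^{\ge d})=N$. The map $M^{\ge d}\to\bar M$ induces $N\to\operatorname{Fix}\bar M$, which factors through $N_d$. By naturality of the unit, $L\to L/I_d$ factors through $r_d$. This proves the first isomorphism.

For the second, (6) and Corollary 6(1) give
$$\widehat{A^{tC_p}}\simeq\lim_{A\to R}\big(\Phi R\otimes\mathbb F^{tC_p}\big).$$
Fix a splitting of $\mathbb F$-modules $\mathbb F^{tC_p}\simeq\bigoplus_{i\in\mathbb Z}\Sigma^i\mathbb F$. Since $\Phi R$ is bounded, $\Phi R\otimes\mathbb F^{tC_p}\simeq\prod_i\Sigma^i\Phi R$, naturally in $R$. By Lemma 11 the limit is $\prod_i\Sigma^i\Phi A$. Its cohomology is $\lim_d\hat H\otimes N_d$, compatibly with the maps $r_d$.

**Part 3.** Here $L^0=\bigoplus_jH^jX\otimes\hat H^{-j}$ is a countable ring, graded by $j$. On it $Q^0$ is the $p$-th power map, which multiplies $j$ by $p$.

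The intersection of the images of the iterates of $Q^0$ lies in the summand $j=0$. No single image does, because of the non-nilpotent class. So the tower is not Mittag-Leffler. A tower of countable groups that is not Mittag-Leffler has uncountable $\lim^1$ [Gy].

By (P1), $H^1((A^{tC_p})^\flat)$ is uncountable. Since $(A^{tC_p})^\flat=(\lambda A)^{hC_p}$, the cohomology of $\lambda A$ is uncountable too. But $H^*X$ and $H^*\Phi A=TH^*X$ are countable. So $\lambda A$ is equivalent to neither $\Phi A$ nor $C^*(X^{C_p};\mathbb F)$. ∎

## 8. Proof of Theorem C

**Lemma 12.** *Let $Y$ be a $p$-complete bounded below spectrum with an action of a finite $p$-group $G$. Suppose $(\mathbb F\otimes Y)_{hG}$ has finitely many nonzero homotopy groups. Then $Y$ is a finite extension of shifts of spectra $G_+\wedge(\bigoplus_I\mathbb S)^\wedge_p$.*

*Proof.* Suppose $Y\ne0$, and let $\pi_nY$ be its lowest nonzero homotopy group. The lowest homotopy group of $(\mathbb F\otimes Y)_{hG}$ is $(\pi_nY/p)_G$. This is nonzero by $p$-completeness and the nilpotence of the augmentation ideal of $\mathbb F[G]$.

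Lift a basis to $\pi_nY$. This gives a map $G_+\wedge(\bigoplus_I\mathbb S^n)^\wedge_p\to Y$. Passing to its cofibre removes the lowest homotopy group of $(\mathbb F\otimes Y)_{hG}$ and leaves the others unchanged. Induct. ∎

**The left map.** Let $\mathcal I_G\subset\mathrm{Sp}^{BG}$ be the thick subcategory generated by spectra induced from proper subgroups. The functor $(-)^{\tau G}$ vanishes on $\mathcal I_G$. We prove by induction on $|G|$ that
$$\delta(A):=\operatorname{fib}\big(\mathbb WA\to\mathbb W\Phi^GA\big)\in\mathcal I_G .$$
For $G=1$ we have $\delta(A)=0$, so let $G\ne1$.

The functor $\mathbb W$ preserves finite limits, because $\mathbb F\otimes-$ is exact and conservative on $p$-complete bounded below spectra. By Corollary 6, $\delta$ preserves finite limits as well.

By Propositions 7 and 8, $\Phi^GA\simeq\Phi^G(A^s)$. So the fibre of $\delta(A)\to\delta(A^s)$ is $Y=\operatorname{fib}(\mathbb WA\to\mathbb WA^s)$. The bounded module $E=\mathbb F\otimes Y$ has $E^{tG}=0$. Hence $E_{hG}\simeq E^{hG}$ has finitely many nonzero homotopy groups, and $Y\in\mathcal I_G$ by Lemma 12.

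It remains to treat $A^s$, and so it suffices to treat the algebras (4). There are two cases.

- If $N_\sigma=G$, the algebra is inflated from $G/P_0$. Apply the induction hypothesis, noting that inflation carries $\mathcal I_{G/P_0}$ into $\mathcal I_G$.
- If $N_\sigma\neq G$, the unit is a sum of at least two orthogonal idempotents that $G$ permutes transitively. They become equal in $\Phi^G$, so $\Phi^G$ of the algebra is zero. Its spherical Witt vectors are induced from $N_\sigma$, so $\delta$ lies in $\mathcal I_G$.

**The right map.** This is the Segal conjecture for a large spectrum with trivial action; compare [Su2]. We include the short argument needed here.

By Lemma 12 for the trivial group, it suffices to prove $Y\simeq Y^{\tau G}$ for $Y=\bigoplus_I\mathbb S/p$. This follows by taking geometric fixed points, once we know that the genuine $G$-spectrum $\bigoplus_I\mathbb S_G/p$ is Borel complete.

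Carlsson's theorem [Ca] says that $\mathbb S_G/p$ is Borel complete. Let $P\le G$, and let $BP^{(m)}$ be finite skeleta of $BP$. The tower of finite groups $\{\pi_j(\mathbb S/p)^{BP^{(m)}}\}_m$ then has limit $\pi_j^P(\mathbb S_G/p)$, which is finite by the tom Dieck splitting.

A tower of finite groups with finite limit is pro-constant, and hence so is its $I$-fold direct sum. The Milnor sequence gives $\pi_jY^{hP}\cong\bigoplus_I\pi_j^P(\mathbb S_G/p)$. This is the required Borel completeness. ∎

## 9. Finite-dimensional complexes

**Proposition 13.** *Let $G$ be a compact Lie group, $k$ a perfect field of characteristic $p$, and $X$ a finite-dimensional $G$-CW complex with any number of cells. Let $X_s$ be the set of points whose stabilizer contains an element of order $p$. Then*
$$\big(C^*(X;k)^{tG}\big)^\flat\simeq C^*\big((X_s)_{hG};k\big),$$
*and $\Phi^PC^*(X;k)\simeq C^*(X^P;k)$ for every finite $p$-subgroup $P$.*

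*Proof.* The functor $C^*(-;k)^{tG}$ sends finite homotopy colimits to limits. It sends disjoint unions of orbits to products, because homotopy orbits commute with products of uniformly bounded modules. Its value on $G/J$ is $k^{tJ}$.

If $J$ has no element of order $p$, then $k^{tJ}=0$. Hence $C^*(X;k)^{tG}\simeq C^*(X_s;k)^{tG}$.

Otherwise, the norm sequence shows that $k^{BJ}\to k^{tJ}$ is an isomorphism on $H^{\ge0}$. By instability $Q^0$ vanishes on $H^{<0}$, so (P1) gives $k^{BJ}\simeq(k^{tJ})^\flat$. Induction over the skeleta of $X_s$ proves the first claim.

Let $Z$ be central of order $p$ in $P$. By the above, $C^*(X;k)\to C^*(X^Z;k)$ is a Tate equivalence for $Z$. Proposition 7 and Corollary 6(3) give $\Phi^ZC^*(X;k)\simeq C^*(X^Z;k)$ as $P/Z$-algebras. Induct on $|P|$. ∎

The last paragraph also applies to $\mathbb F_p$-small $C_p$-spaces, by Borel localization [BS, 2.4]. So (1) is a special case of Theorem A.
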